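\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\crs}{\operatorname{cr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Marked lengths and symplectic embeddings]{Marked lengths and symplectic embeddings of disk cotangent bundles of closed Finsler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Biran--Polterovich--Salamon capacities are the only obstructions to a large class of four-dimensional symplectic embedding problems. Let $F$ and $F'$ be reversible Finsler metrics on a closed oriented surface of positive genus, where $F$ has no conjugate points. Every compact subset of the open unit disk cotangent bundle of $F$ can be moved into that of $F'$, by a Hamiltonian isotopy preserving the zero section, if and only if the minimal $F$-length is at most the minimal $F'$-length in every free homotopy class. Metrics without conjugate points are the only ones for which this criterion holds.

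As applications we obtain: (1) the exact value of the optimal embedding constant, (2) monotonicity of area and of all symplectic capacities with respect to marked lengths, (3) a symplectic characterization of pairs of metrics with equal marked lengths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article asks when the unit disk cotangent bundle of one Finsler metric fits symplectically inside that of another. Noncontractible periodic orbits give an obstruction. Biran, Polterovich and Salamon \cite{BPS} used such orbits to define relative capacities, one for each free homotopy class. Weber \cite{We} computed them for Riemannian metrics, and Gong and Xue \cite{GX} for Finsler metrics. In both cases the capacity is the minimal length of a loop in the class. Gong and Xue deduced that these lengths are symplectic invariants, and asked how much of the metric the disk bundle remembers \cite[Problem~1]{GX}.

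In the converse direction, the closest earlier results compare areas. Croke and Dairbekov \cite{CD} proved that an inequality between the marked lengths of two negatively curved surfaces implies the same inequality between their areas. Cossarini and Sabourau \cite{CS2} recently proved this for reversible Finsler metrics, assuming only that the smaller one has an Anosov geodesic flow. Related inequalities for tori and disks are due to Burago and Ivanov \cite{BI} and to Ivanov \cite{Iv}. For two hyperbolic metrics, Thurston \cite{Th} produced Lipschitz maps whose constant is the maximal ratio of lengths.

Our main result is that the length inequality produces a symplectic embedding. The smaller metric may be any reversible metric without conjugate points, and the larger one any reversible metric. The sharp embedding theorems of McDuff \cite{McD} and Cristofaro-Gardiner \cite{CG} for toric domains are governed by ECH capacities. These give no information here, since they are infinite in genus at least two \cite{Be}. The obvious deformation argument does not work either: interpolating between the two metrics creates non-minimizing geodesics, about which marked lengths say nothing.

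We instead attach a compact set $K(\Gamma)\subset T^*\Sigma$ to every finite system $\Gamma$ of closed curves on the surface $\Sigma$. The basic observation is that moving a strand of $\Gamma$ across a double point does not change $K(\Gamma)$ up to Hamiltonian isotopy and arbitrarily small error, while resolving a double point makes it smaller. The disk bundle of an arbitrary reversible metric contains such a set with almost the same marked lengths. A theorem of Schrijver \cite{Sch} and a curve shortening process then reduce $\Gamma$ to closed geodesics of the smaller metric, and from there a linear interpolation does work. The use of curve systems and their local moves to compare areas of Finsler surfaces comes from Cossarini \cite{Co} and Cossarini--Sabourau \cite{CS1}. Our shortening process is a version of the disk flow of Hass and Scott \cite{HS}.

We first fix some notation.

\subsection{Finsler geometry}
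Throughout, $\Sigma$ is a closed connected oriented surface of genus at least one. A \emph{Finsler metric} $F$ is a function on $T\Sigma$ which is smooth and positive off the zero section and positively homogeneous of degree one, and whose square has positive definite fiberwise Hessian. All Finsler metrics in this paper are \emph{reversible}, that is, $F(-v)=F(v)$. The closed unit disk cotangent bundle is
$$D^F:=\{(q,p)\in T^*\Sigma\mid \langle p,v\rangle\le F(v)\ \text{ for all } v\in T_q\Sigma\}.$$
Its symplectic volume is $\pi$ times the Holmes--Thompson area of $F$. For a nontrivial free homotopy class $\alpha$, let $l^F_\alpha$ be the minimal $F$-length of a loop in $\alpha$. We call these numbers the \emph{marked lengths} of $F$.

Suppose that $F$ has no conjugate points, as happens for nonpositive curvature and for Anosov geodesic flows. Then any two points of the universal cover $\widetilde\Sigma$ are joined by a unique geodesic, which is minimizing. It follows that every closed geodesic is shortest in its class, and that $l^F_{\alpha^n}=n\,l^F_\alpha$ for $n\geq1$.

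\subsection{Main result}
Identify $\Sigma$ with the zero section, and let $W\subset T^*\Sigma$ be an open neighborhood of it. The capacity $C_{\rm BPS}(W,\Sigma;\alpha)$ is the infimum of the numbers $c>0$ such that every $H\in C_0^\infty(S^1\times W)$ with $H\le -c$ on $S^1\times\Sigma$ has a $1$-periodic orbit in the class $\alpha$. By \cite[Theorem~1.3]{GX},
\begin{equation}\label{e:BPS}
C_{\rm BPS}(\operatorname{int}D^F,\Sigma;\alpha)=l^F_\alpha .
\end{equation}
Let $\G$ be the group of time-one maps of compactly supported time-dependent Hamiltonians on $T^*\Sigma$ that vanish on the zero section. Its elements preserve the zero section.

\begin{theorem}\label{thm:main}
Let $F$ and $F'$ be reversible Finsler metrics on $\Sigma$, and suppose that $F$ has no conjugate points. The following are equivalent.
\begin{enumerate}
\item[(i)] $l^F_\alpha\le l^{F'}_\alpha$ for every nontrivial class $\alpha$.
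\item[(ii)] $C_{\rm BPS}(\operatorname{int}D^F,\Sigma;\alpha)\le C_{\rm BPS}(\operatorname{int}D^{F'},\Sigma;\alpha)$ for every nontrivial class $\alpha$.
\item[(iii)] For every $\lambda\in(0,1)$ there is $\psi\in\G$ with $\psi(\lambda D^F)\subset\operatorname{int}D^{F'}$.
\end{enumerate}
\end{theorem}

The new implication is (i)$\Rightarrow$(iii). Our second result shows that the hypothesis on $F$ is necessary.

\begin{theorem}\label{thm:sharp}
If $F$ has conjugate points, then there is a reversible Finsler metric $F'$ with the same marked lengths as $F$ and strictly smaller area. Hence {\rm (i)} implies {\rm (iii)} for all $F'$ if and only if $F$ has no conjugate points.
\end{theorem}

\begin{remark}
The proof uses reversibility and dimension two in an essential way. Also, the map $\psi$ in (iii) depends on $\lambda$, and we do not claim an embedding of the whole open disk bundle.
\end{remark}

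We are led to the following question.

\smallskip
\noindent{\bf Problem:} {\it Does Theorem~\ref{thm:main} hold for irreversible metrics, or in higher dimensions?}
\smallskip

The paper is organized as follows. Subsection~\ref{ss:app} lists the applications. Section~\ref{s:deform} introduces an order on compact subsets of $T^*\Sigma$ and a deformation lemma. Section~\ref{s:bands} studies the sets attached to families of bands, and Section~\ref{s:curves} those attached to curve systems. Section~\ref{s:compare} compares them with disk bundles. The theorems and their applications are proved in Section~\ref{s:proofs}, and the technical results in Section~\ref{s:tech}.

\subsection{Applications}\label{ss:app}

\subsubsection{The optimal embedding constant}
Stojisavljevi\'c and Zhang \cite{SZ} bounded symplectic Banach--Mazur distances between disk cotangent bundles from below, using symplectic homology. In our setting the one-sided relative version of this distance can be computed exactly. It is given by the same formula as Thurston's asymmetric distance.

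\begin{corollary}\label{cor:const}
If $F$ has no conjugate points, then for every reversible $F'$,
$$\inf\{c>0\mid \psi(D^F)\subset cD^{F'}\ \text{for some }\psi\in\G\}=\sup_\alpha\frac{l^F_\alpha}{l^{F'}_\alpha}.$$
\end{corollary}

\subsubsection{Area and capacities}
\begin{corollary}\label{cor:area}
Suppose that $F$ has no conjugate points and $l^F_\alpha\le l^{F'}_\alpha$ for all $\alpha$. Then $\operatorname{area}(F)\le\operatorname{area}(F')$, and $c(D^F)\le c(D^{F'})$ for every symplectic capacity $c$.
\end{corollary}

The first assertion contains the area inequalities of \cite{CD,CS2} for oriented surfaces, and replaces the Anosov condition by the absence of conjugate points. The second applies, for instance, to the Gromov width and the Hofer--Zehnder capacity.

\subsubsection{What the disk bundle remembers}
\begin{corollary}\label{cor:equal}
Two reversible metrics without conjugate points have the same marked lengths if and only if the disk bundle of each can be moved by $\G$ into every neighborhood of the disk bundle of the other. In that case every symplectic capacity takes the same value on the two bundles.
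\end{corollary}

Thus, up to arbitrarily small error, the disk bundle of such a metric remembers its marked lengths and nothing more. This answers an approximate form of the question of Gong and Xue. For negatively curved Riemannian metrics, the marked lengths in turn determine the metric, by Otal \cite{Ot} and Croke \cite{Cr}.

\section{Deformations of Finsler metrics}\label{s:deform}

Fix an auxiliary Riemannian metric on $\Sigma$, with norm $|\cdot|$ and closed unit disk cotangent bundle $\D$. Multiples $cA$ and sums $A+B$ of subsets of $T^*\Sigma$ are taken fiberwise.

\subsection{The embedding order}
\begin{definition}
For compact sets $A,B\subset T^*\Sigma$, write $A\preceq B$ if for every neighborhood $U$ of $B$ there is $\psi\in\G$ with $\psi(A)\subset U$.
\end{definition}

This relation is transitive and is implied by inclusion. It is preserved by fiberwise scaling, because scaling normalizes $\G$. It is also closed, in the following sense: if every neighborhood of $B$ contains a compact set $B'$ with $A\preceq B'$, then $A\preceq B$. In particular, if $\lambda A\preceq B$ for all $\lambda<1$, then $A\preceq B$. Statement (iii) of Theorem~\ref{thm:main} is equivalent to $D^F\preceq D^{F'}$.

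The next lemma is a standard averaging argument.

\begin{lemma}\label{lem:deform}
Let $L_t$, $t\in[0,1]$, be a smooth path of Finsler metrics. Suppose there is a constant $C$ such that $\int_c\partial_tL_t\ge -C$ for every $t$ and every geodesic arc $c$ of $L_t$. Then $D^{L_0}\preceq D^{L_1}$.
\end{lemma}

The proof is given in Subsection~\ref{ss:deform}.

\subsection{The first variation}
Let $L$ be a smooth function on $T\Sigma\setminus0$, positively homogeneous of degree one. Let $c$ be a curve parametrized by Riemannian arclength $s$, with unit normal $\nu$ and curvature $k$. For a vector field $V$, the Lie derivative of $L$ satisfies
\begin{equation}\label{e:var}
(\mathcal L_VL)(\dot c)=E_L\,\langle V,\nu\rangle+\frac d{ds}\big(\partial_vL(\dot c)\,V\big),\qquad E_L=\sigma_L(\dot c)-\rho_L(\dot c)\,k .
\end{equation}
Here $E_L$ is the Euler--Lagrange expression and $\rho_L=\partial_v^2L(\nu,\nu)$. Both $\rho_L$ and $\sigma_L$ are functions on the unit tangent bundle that depend linearly on $L$. For $L=|\cdot|$ we have $E_L=-k$. For a Finsler metric $F$ we have $\rho_F>0$, and the geodesics are the curves with $k=\kappa_F(\dot c)$, where $\kappa_F:=\sigma_F/\rho_F$.

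\section{Families of bands}\label{s:bands}

\begin{definition}
A \emph{family of bands} is an immersion $f:\mathcal A\to\Sigma$ together with a \emph{weight} $a$. The surface $\mathcal A$ is a finite disjoint union of products $I\times[-1,1]$ with coordinates $(x,y)$, where $I$ is a circle or a compact interval. The weight $a=a(x)\ge0$ is smooth and vanishes near $\partial I$. The images of the curves $y=\mathrm{const}$ are the \emph{leaves}, and those of $y=0$ are the \emph{cores}.

For $z\in\mathcal A$, let $\theta_z$ be the covector at $f(z)$ corresponding to $dy$. Let $J(z)>0$ be the absolute ratio of $dx\wedge dy$ to the Riemannian area form. The family is \emph{transverse} if $\theta_z$ and $\theta_{z'}$ are linearly independent whenever $z\ne z'$ and $f(z)=f(z')$. We put
$$K(f):=\Big\{\Big(q,\sum_{f(z)=q}t_z\,a(z)\,\theta_z\Big)\ \Big|\ q\in\Sigma,\ |t_z|\le1\Big\}.$$
\end{definition}

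The set $K(f)$ is compact and contains the zero section. Its fibers are points, segments or centrally symmetric polygons.

\subsection{Smoothing}
Fix small $\delta,\omega>0$ and extend $f$ to $|y|\le1+\delta$. Let $\chi$ be a smooth probability density supported in $(1,1+\delta)$, and define
$$Q(r^2):=\int_r^\infty\frac{\chi(R)\,dR}{\pi\sqrt{R^2-r^2}},\qquad
B(y;\dot x,\dot y):=\int_\R Q(y^2+\beta^2)\,|\dot y-\omega\beta\dot x|\,d\beta .$$
This is a Crofton-type formula for the solutions of $y''=-\omega^2y$. Let $B_f$ be the push-forward of $aB$ by the extended immersion. Over a point $q$ it is a sum of terms, one for each preimage $z$ of $q$.

\begin{lemma}\label{lem:smooth}
Let $f$ be transverse and let $\delta,\omega$ be small. Then $B_f$ is smooth off the zero section, and is even, convex and homogeneous on the fibers. Moreover:
\begin{enumerate}
\item[(a)] $B_f(v)\ge\sum a(z)|\theta_z(v)|$, the sum being over the preimages in $\mathcal A$. Given $e\ge0$, every neighborhood of $K(f)+e\D$ contains $D^{B_f+\eta|\cdot|}$ once $\delta$, $\omega$ and $|\eta-e|$ are small enough, with $\eta>0$.
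\item[(b)] The Euler--Lagrange expression of the term indexed by $z$ has the form
$$\rho_z(\kappa_z-k)+r_z,\qquad \rho_z\ge0,\quad |r_z|\le|a'(z)|J(z).$$
\item[(c)] At each unit vector $v$, at most one $\rho_z$ is nonzero. If $\rho_z(v)\ne0$, then $v$ is within $O(\omega)$ of a unit tangent vector of the leaf through $z$, and $\kappa_z(v)$ is within $O(\omega)$ of the corresponding curvature of that leaf.
\end{enumerate}
These statements hold uniformly along a smooth path of transverse families.
\end{lemma}

\subsection{Moving the bands}
\begin{proposition}\label{prop:move}
Let $f_t$, $t\in[t_0,t_1]$, be a smooth path of transverse families with the same weight. Let $v_*,k_*,j_*$ be smooth functions of $t$ such that $|\partial_tf_t|\le v_*$, the leaves of $f_t$ have curvature at most $k_*$ in absolute value, and $\sum_{f_t(z)=q}|a'(z)|J_t(z)\le j_*$ for all $q$. Then
$$K(f_{t_0})\preceq K(f_{t_1})+e\,\D,\qquad e:=2\exp\Big(\int v_*k_*\,dt\Big)\int v_*j_*\,dt .$$
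In particular, if the weight is constant, then $K(f_{t_0})\preceq K(f_{t_1})\preceq K(f_{t_0})$.
\end{proposition}

Both results are proved in Subsection~\ref{ss:bands}.

\section{Curve systems}\label{s:curves}

A \emph{curve system} is an immersed closed $1$-manifold $\Gamma$ in $\Sigma$ whose only singularities are transverse double points. We write $K(\Gamma):=K(f)$, where $f$ is any transverse family with cores $\Gamma$ and constant weight $1/2$. With this normalization, crossing one band has length one. A \emph{triangle move} passes a strand across a double point, without creating tangencies. To \emph{resolve} a double point is to replace it by two disjoint arcs, in either of the two possible ways.

\subsection{Local moves}
\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item[(a)] Up to $\preceq$ in both directions, $K(\Gamma)$ is independent of $f$, and is unchanged by isotopies and triangle moves.
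\item[(b)] If $\Gamma'$ arises from $\Gamma$ by deleting a component or resolving a double point, then $K(\Gamma')\preceq K(\Gamma)$.
\end{enumerate}
\end{lemma}

The proof is given in Subsection~\ref{ss:moves}. Call a system of arcs in a disk \emph{tight} if the arcs are embedded and any two of them cross at most once. We use Ringel's theorem \cite{Ri}, in the form found in \cite{dGS}: two tight systems in a disk that join the same pairs of distinct boundary points are related by isotopies and triangle moves in the interior of the disk.

\begin{lemma}\label{lem:local}
Let $\Gamma$ and $\Gamma'$ be curve systems that agree outside a closed disk $\Delta$, are transverse to $\partial\Delta$, and have no double point on $\partial\Delta$. Suppose that $\Gamma'\cap\Delta$ is a tight system of arcs joining the same pairs of boundary points as $\Gamma\cap\Delta$. Then $K(\Gamma')\preceq K(\Gamma)$.
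\end{lemma}

\begin{proof}
Delete the closed components of $\Gamma$ inside $\Delta$. If an arc crosses itself, resolve that double point so that a loop splits off, and delete the loop. If two embedded arcs cross at two points, resolve both points so that the subarcs between them are exchanged. The last two operations preserve the pairing of boundary points and lower the number of double points. We therefore reach a tight system, and conclude by Ringel's theorem and Lemma~\ref{lem:moves}.
\end{proof}

\subsection{Decomposition and straightening}
Let $\crs(\Gamma,\alpha)$ be the minimal number of intersections of $\Gamma$ with a loop in the class $\alpha$ that avoids the double points. For a closed curve $C$, let $i(C,\alpha)$ be the geometric intersection number, for which both curves are allowed to move by homotopies. The following is Schrijver's decomposition theorem for Eulerian graphs on closed oriented surfaces, applied to the graph $\Gamma$.

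\begin{theorem}[\cite{Sch}]\label{thm:Schrijver}
One can resolve some of the double points of $\Gamma$ in such a way that the components $C_1,\dots,C_r$ of the resulting system satisfy $\sum_ii(C_i,\alpha)=\crs(\Gamma,\alpha)$ for all $\alpha$.
\end{theorem}

Let $\gamma_1,\dots,\gamma_r$ be closed $F$-geodesics. Together they cover certain distinct unoriented prime closed geodesics $\hat\gamma_j$, with total multiplicities $m_j\ge1$. We say that curve systems $\Gamma_n$ \emph{converge} to $\gamma_1,\dots,\gamma_r$ if $\Gamma_n$ consists, for each $j$, of $m_j$ curves that converge to $\hat\gamma_j$ in $C^2$.

\begin{proposition}\label{prop:straight}
Let $F$ be a Finsler metric, and let $\Gamma$ be a curve system whose noncontractible components are $C_1,\dots,C_r$. There are closed $F$-geodesics $\gamma_i$ homotopic to $C_i$, and curve systems $\Gamma_n$ converging to $\gamma_1,\dots,\gamma_r$, such that $K(\Gamma_n)\preceq K(\Gamma)$ for all $n$.
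\end{proposition}

The proof is postponed to Subsection~\ref{ss:straight}.

\section{Comparing disk bundles with curve systems}\label{s:compare}

The first comparison concerns the larger metric and needs no assumption on its geodesics.

\begin{proposition}\label{prop:target}
Let $F'$ be a Finsler metric and let $\eps\in(0,1)$. There are a curve system $\Gamma$ and a number $\mu>0$ such that
$$\mu K(\Gamma)\preceq(1+\eps)D^{F'},\qquad
\mu\crs(\Gamma,\alpha)\ge(1-\eps)\limsup_{n\to\infty}\frac{l^{F'}_{\alpha^n}}n\quad\text{for all }\alpha .$$
\end{proposition}

The second comparison concerns the smaller metric.

\begin{proposition}\label{prop:source}
Let $F$ have no conjugate points. Let $\gamma_1,\dots,\gamma_r$ be closed $F$-geodesics, and let $\mu>0$ satisfy $\mu\sum_ii(\gamma_i,\alpha)\ge l^F_\alpha$ for all $\alpha$. If $\Gamma_n$ converges to $\gamma_1,\dots,\gamma_r$ and $\lambda\in(0,1)$, then $\lambda D^F\preceq\mu K(\Gamma_n)$ for all large $n$.
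\end{proposition}

These propositions are proved in Subsections~\ref{ss:target} and~\ref{ss:source}.

\section{Proof of the main theorem and its applications}\label{s:proofs}

\subsection{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (i) and (ii) are equivalent by \eqref{e:BPS}. Assume (iii). Transporting Hamiltonians by $\psi$ shows that the capacity of $\operatorname{int}\lambda D^F$ is at most that of $\operatorname{int}D^{F'}$. By \eqref{e:BPS} we get $\lambda l^F_\alpha\le l^{F'}_\alpha$ for all $\lambda<1$, which is (i).

Now assume (i) and fix $\eps\in(0,1)$. We have $l^{F'}_{\alpha^n}\ge l^F_{\alpha^n}=n\,l^F_\alpha$. So Proposition~\ref{prop:target} gives $\Gamma$ and $\mu$ with
$$\mu K(\Gamma)\preceq(1+\eps)D^{F'},\qquad\mu\crs(\Gamma,\alpha)\ge(1-\eps)\,l^F_\alpha .$$
By Theorem~\ref{thm:Schrijver} and Lemma~\ref{lem:moves}, there is a system $\Gamma'$ with $K(\Gamma')\preceq K(\Gamma)$ whose components satisfy $\sum_ii(C_i,\alpha)=\crs(\Gamma,\alpha)$. Contractible components contribute nothing to this sum. Proposition~\ref{prop:straight} gives closed $F$-geodesics $\gamma_i$, and systems $\Gamma_n$ converging to them, with
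$$K(\Gamma_n)\preceq K(\Gamma'),\qquad\frac\mu{1-\eps}\sum_ii(\gamma_i,\alpha)\ge l^F_\alpha .$$
Apply Proposition~\ref{prop:source} with $\mu/(1-\eps)$ in place of $\mu$ and with $\lambda=1-\eps$. For large $n$ we obtain
$$(1-\eps)^2D^F\preceq\mu K(\Gamma_n)\preceq\mu K(\Gamma)\preceq(1+\eps)D^{F'}.$$
Since $\eps$ is arbitrary, $D^F\preceq D^{F'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For a metric $L$, let $\mathcal M(L)$ be the set of tangent directions whose geodesics lift to globally minimizing lines in $\widetilde\Sigma$. This set is closed and invariant under $v\mapsto-v$. Since $F$ has conjugate points, the complement of $\mathcal M(F)$ is nonempty. Choose an even smooth function $h\ge0$ on the bundle of directions, not identically zero and supported in this complement. For small $t>0$, the function $F':=(1-th)F$ is a reversible Finsler metric of strictly smaller area. Limits of minimizing lines are minimizing, so $\mathcal M(F')$ also misses the support of $h$ when $t$ is small.

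On an oriented surface, a shortest loop in a nontrivial class lifts to a minimizing line. This is the classical result of Morse \cite{Mo} and Hedlund \cite{He}, whose cut-and-paste proof applies to reversible Finsler metrics. Hence a shortest $F'$-loop has the same length for $F$ as for $F'$, and $l^{F'}_\alpha\ge l^F_\alpha$. The reverse inequality holds because $F'\le F$. Finally, (iii) fails for this pair, since elements of $\G$ preserve volume.
\end{proof}

\subsection{Proofs of the corollaries}
Since $cD^{F'}=D^{cF'}$, Corollary~\ref{cor:const} is Theorem~\ref{thm:main} applied to the pairs $(F,cF')$. For Corollary~\ref{cor:area}, statement (iii) gives $\lambda^2\operatorname{area}(F)\le\operatorname{area}(F')$ and $\lambda\,c(D^F)\le c(D^{F'})$, and we let $\lambda\to1$. Corollary~\ref{cor:equal} follows by applying Theorem~\ref{thm:main} and Corollary~\ref{cor:area} in both directions. \qed

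\section{Proof of the main technical results}\label{s:tech}

\subsection{Averaging, proof of Lemma~\ref{lem:deform}}\label{ss:deform}
Let $H_t$ be the dual metric of $L_t$, and let $\varphi_t^\tau$ be its Hamiltonian flow on $T^*\Sigma\setminus0$. Put $u_t:=-\partial_tH_t$. If $H_t(p)=1$ and $v$ is the $L_t$-unit vector with $\langle p,v\rangle=1$, then $u_t(p)=\partial_tL_t(v)$. By homogeneity, the hypothesis gives
$$\int_0^Tu_t\circ\varphi_t^\tau\,d\tau\ge-CH_t\qquad\text{for all }T>0.$$
Define a Hamiltonian, homogeneous of degree one, by
$$G_t:=\frac1T\int_0^T(T-\tau)\,u_t\circ\varphi_t^\tau\,d\tau .$$
Integration by parts yields
$$dG_t(X_{H_t})=-u_t+\frac1T\int_0^Tu_t\circ\varphi_t^\tau\,d\tau\ge-u_t-\frac CTH_t .$$
Along a trajectory of $G_t$ we therefore have
$$\frac d{dt}H_t=-u_t-dG_t(X_{H_t})\le\frac CTH_t .$$
Multiply $G_t$ by a function with compact support in $T^*\Sigma\setminus0$ that equals one near the trajectories starting on $\partial D^{L_0}$. The time-one map $\psi\in\G$ sends $\partial D^{L_0}$ into $e^{C/T}D^{L_1}$. The complement of the latter set is connected and unbounded, so it misses all of $\psi(D^{L_0})$. Now let $T\to\infty$. \qed

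\subsection{Bands, proof of Lemma~\ref{lem:smooth} and Proposition~\ref{prop:move}}\label{ss:bands}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
In the variable $r^2$, the function $Q$ is the convolution of a smooth compactly supported function with a locally integrable kernel. So $Q$ is smooth and nonnegative, and it vanishes for $r\ge1+\delta$. Its marginal is
$$m(y):=\int_\R Q(y^2+\beta^2)\,d\beta=\int_{|y|}^\infty\chi(R)\,dR .$$
Thus $0\le m\le1$, and $m=1$ on $[-1,1]$. Since $Q(y^2+\beta^2)$ is even in $\beta$,
\begin{equation}\label{e:Bbounds}
m(y)|\dot y|\le B\le m(y)|\dot y|+2\omega|\dot x|,\qquad B=m(y)|\dot y|\ \text{ if }\ |\dot y|\ge2\omega|\dot x| .
\end{equation}
For $\dot x\ne0$ we have $B=|\dot x|\,\Lambda(y,\dot y/\dot x)$, where
$$\Lambda(y,p):=\int Q(y^2+\beta^2)\,|p-\omega\beta|\,d\beta$$
is smooth. Hence $B$ is smooth off the zero section. It is clearly even, convex and homogeneous. Part (a) follows from \eqref{e:Bbounds}, because the compact sets attached to the extended families decrease to $K(f)$ as $\delta\to0$.

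We have $\Lambda_{pp}=\frac2\omega Q(y^2+p^2/\omega^2)$. Using $\beta\,\partial_yQ=y\,\partial_\beta Q$, we find
$$\Lambda_y-p\Lambda_{py}=-\omega y\int\partial_\beta Q\ \operatorname{sgn}(p-\omega\beta)\,d\beta=-\omega^2y\,\Lambda_{pp}.$$
The Euler--Lagrange expression of $\Lambda$ is therefore $-\Lambda_{pp}\,(y''+\omega^2y)$. It follows that $E_B=\rho_B(\kappa-k)$. Here $\rho_B\ge0$ is supported in the cone $|\dot y|\le2\omega|\dot x|$, and $\kappa$ is the curvature of the tangent solution of $y''=-\omega^2y$. For small $\delta$ the extended family is still transverse. For small $\omega$ the cones at distinct preimages of a point are then disjoint, which proves (c).

Finally, the Euler--Lagrange covector of $aB$ is $a$ times that of $B$, plus the term
$$B\,da-\dot a\,\partial_vB=a'\,B_{\dot y}\,(\dot y\,dx-\dot x\,dy).$$
Since $|B_{\dot y}|\le1$, the value of this term on $\nu$ is at most $|a'|J$ in absolute value. This proves (b), with $\rho_z=a\rho_B$.
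\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:move}]
Fix $\eps>0$. For small $\delta$ and $\omega$, the bounds $v_*+\eps$ and $j_*+\eps$ hold for the extended families, and $|\kappa_z|\le k_*+\eps$ wherever $\rho_z\neq0$. Consider the path of Finsler metrics
$$L_t:=B_{f_t}+\eta(t)|\cdot|,\qquad \eta(t_0)=\eps,\qquad\eta'=(v_*+\eps)\big((k_*+\eps)\eta+2(j_*+\eps)\big).$$
The $t$-derivative of the term of $B_{f_t}$ indexed by $z$ is minus its Lie derivative along the local vector field $V_z=\partial_tf_t\circ f_t^{-1}$. Let $E_z$ be its Euler--Lagrange expression. By \eqref{e:var}, along any curve $c$,
\begin{equation}\label{e:derivative}
\int_c\partial_tL_t=\int_c\Big(\eta'-\sum_zE_z\langle V_z,\nu\rangle\Big)ds+O(1),
\end{equation}
where the boundary term is bounded independently of $c$ and $t$.

Let $c$ be a geodesic of $L_t$, so that $\sum_zE_z=\eta k$. Put $r:=\sum_zr_z$. If some $\rho_z(\dot c)$ is nonzero, then it is the only one, and $\rho_z(\kappa_z-k)+r=\eta k$. Solving for $k$ gives
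$$\rho_z(\kappa_z-k)=\frac{\rho_z}{\rho_z+\eta}\,(\eta\kappa_z-r).$$
In all cases we obtain
$$\sum_z|E_z|\le(k_*+\eps)\eta+2(j_*+\eps).$$
So the integrand on the right of \eqref{e:derivative} is nonnegative, and Lemma~\ref{lem:deform} gives $D^{L_{t_0}}\preceq D^{L_{t_1}}$.

We have $K(f_{t_0})\subset D^{L_{t_0}}$ and $\limsup_{\eps\to0}\eta(t_1)\le e$. By Lemma~\ref{lem:smooth}(a), the set $D^{L_{t_1}}$ lies in any given neighborhood of $K(f_{t_1})+e\D$ once $\eps,\delta,\omega$ are small. For a constant weight we take $j_*=0$ and also run the path backwards.
\end{proof}

\subsection{Moves, proof of Lemma~\ref{lem:moves}}\label{ss:moves}
(a) Reparametrizing $x$ or reversing $y$ does not change $K(f)$. The narrowed families $f(x,sy)$, $0<s\le1$, form a path of transverse families. Two sufficiently narrow families with the same parametrized and co-oriented cores are joined by linear interpolation in exponential coordinates based on the cores. The interpolating families are transverse, since their leaves are $C^1$-close to the cores. Likewise, a regular homotopy of the cores without tangencies thickens to a path of narrow transverse families. In each case Proposition~\ref{prop:move} applies.

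(b) Deleting a component gives an inclusion. For a resolution, choose $f$ and coordinates $(X,Y)\in[-3,3]^2$ around the double point so that only two strips meet this square, namely $|X|\le1$ with $y=\pm X$ and $|Y|\le1$ with $y=\pm Y$. Fix $\lambda<1$. Let $\phi$ be a smooth odd function with $\phi(t)=t$ for $|t|\le\lambda$, with $0<\phi'\le1$ on $(-1,1)$, and with a constant value $b$ on $[1,\infty)$. Then $b>\lambda$.

The only critical values of $\Phi:=\phi(X)+\phi(Y)$ are $0$ and $\pm2b$. Hence $\{|\Phi-b|\le\lambda\}$ and $\{|\Phi+b|\le\lambda\}$ are disjoint strips. The first joins the upper arm of the cross to the right arm, and the second joins the lower arm to the left arm. On the arms, the functions $\Phi\mp b$ agree on these strips with $\pm y$.

Use these two strips inside the square and the strips $|y|\le\lambda$ outside it, and divide the transverse coordinates by $\lambda$. As $\Sigma$ is oriented, this gives a transverse family $f'$, whose cores form a resolution of $\Gamma$. Since $d\Phi=\phi'(X)\,dX+\phi'(Y)\,dY$, we have $\lambda K(f')\subset K(f)$. Let $\lambda\to1$ and use (a). The other resolution is obtained by reversing $Y$. \qed

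\subsection{Straightening, proof of Proposition~\ref{prop:straight}}\label{ss:straight}
Small metric disks of $F$ are strictly convex, and two geodesic chords in such a disk cross at most once. To \emph{straighten} a system in such a disk is to replace each of its arcs there by the chord with the same endpoints. We adjust the radius slightly for transversality, round the corners, and perturb slightly to obtain a curve system. By Lemma~\ref{lem:local}, straightening does not increase $K$ in the order $\preceq$. It also preserves the homotopy classes of noncontractible components.

\smallskip
\noindent\textbf{Step 1.} Consider all curve systems $\Gamma'$ with $K(\Gamma')\preceq K(\Gamma)$ that have exactly $r$ components, homotopic to $C_1,\dots,C_r$. There is at least one, obtained by deleting the contractible components of $\Gamma$. Take a sequence $\Gamma'_n$ of such systems whose total $F$-length tends to the infimum, and parametrize the components with constant speed. After passing to a subsequence, the speeds converge, and the components converge uniformly to loops $\gamma_i$.

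We claim that each $\gamma_i$ is a geodesic with the limiting speed. Otherwise there is a short parameter interval on which, for all large $n$, the $i$-th component of $\Gamma'_n$ is longer than the distance between its endpoints by a fixed positive amount. These arcs lie in a small convex disk. Straightening there lowers the total length by a definite amount, which contradicts the choice of the sequence.

\smallskip
\noindent\textbf{Step 2.} By reversibility, two geodesics that are tangent have the same image. So the union of the $\gamma_i$ is a finite graph, in which the half-edges at each vertex come in opposite pairs. Add vertices so that the graph has no loops and no circles without vertices. Choose disjoint small convex disks $\Delta_e$, centered at the midpoints of the edges $e$, each meeting the graph in a diameter. Straighten $\Gamma'_n$ in all of them, and call the result $\Gamma''_n$.

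As $n\to\infty$, each passage of some $\gamma_i$ through $\Delta_e$ gives one chord converging to the diameter. All other chords shrink to the endpoints of the diameter. Take a thin regular neighborhood $N$ of the graph, and cut it along transversals $\sigma_e$ through the midpoints. The pieces are disks $N_v$, one for each vertex $v$. Fix $n$ large. Then $\Gamma''_n$ lies in the interior of $N$ and crosses $\sigma_e$ exactly $m_j$ times if $e\subset\hat\gamma_j$. Each of its arcs in $N_v$ joins two opposite transversals.

\smallskip
\noindent\textbf{Step 3.} Let $\Gamma^*$ consist of $m_j$ parallel push-offs of each $\hat\gamma_j$, perturbed slightly to remove triple points. We may take it as $C^2$-close to the geodesics as we like. In each $N_v$, arcs of $\Gamma^*$ that join the same pair of transversals are disjoint, and any other two arcs cross exactly once. After an isotopy, $\Gamma''_n$ and $\Gamma^*$ agree near each $\sigma_e$.

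In each $N_v$ and for each pair of opposite transversals, permute the parallel strands of $\Gamma^*$ near one of the two transversals, letting any two strands cross at most once. We choose the permutations so that the resulting system $\Gamma^{**}$ joins the same boundary points as $\Gamma''_n$. It is tight in each $N_v$, so $K(\Gamma^{**})\preceq K(\Gamma''_n)$ by Lemma~\ref{lem:local}. Resolving the inserted double points along the direction of the strands gives back $\Gamma^*$, up to isotopy. Hence $K(\Gamma^*)\preceq K(\Gamma)$. Letting the push-offs tend to the geodesics gives the required sequence. \qed

\subsection{The larger metric, proof of Proposition~\ref{prop:target}}\label{ss:target}
It suffices to prove the statement with $\eps$ replaced by a fixed multiple of $\eps$, for small $\eps$.

\smallskip
\noindent\textbf{Step 1.} We find finitely many closed coordinate rectangles $U_j$, with coordinates $(x_j,\ell_j)$, and smooth functions $a_j\ge0$ supported in their interiors, such that the $d\ell_j$ are pairwise linearly independent on overlaps and
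\begin{equation}\label{e:zono}
(1-\eps)F'\le\sum_ja_j\,|d\ell_j|\le F' .
\end{equation}

Given a finite set of directions in $T_q^*\Sigma$, circumscribe about the fiber of $D^{F'}$ the polygon with sides in these directions. It is centrally symmetric, so its support function has the form $\sum c_i|\xi_i|$, with $c_i\ge0$ and covectors $\xi_i$ in the given directions. If the set is $1/N$-dense and $N$ is large, this function is as close to $F'$ as we like, uniformly in $q$.

Cover $\Sigma$ by disks of a small common radius, such that each tenfold enlarged disk meets a bounded number of the others, with a bound independent of the radius. At their centers choose successively $1/N$-dense sets of $O(N)$ directions. We can keep each new direction at an angle at least $\vartheta(N)>0$ from all directions already chosen on the same or a neighboring disk. Extend the covectors to linear functions $\ell_j$ in normal coordinates, and multiply the $c_i$ by a partition of unity and by a constant slightly less than one. If the radius is small enough, this gives the claim.

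These data are now fixed. The constants in $O(\cdot)$ may depend on them, but not on the small parameter $w$ below.

\smallskip
\noindent\textbf{Step 2.} Choose offsets $\tau_j\in[0,1]$, and put $\ell_{jn}:=w(n+\tau_j)$ for $n\in\mathbb Z$. For each line $\ell_j=\ell_{jn}$ that meets the support of $a_j$, define a band in $U_j$ by
$$x_j=x,\qquad\ell_j=\ell_{jn}+\tfrac12swy,\qquad a(x):=\tfrac12w\,a_j(x,\ell_{jn}).$$
For $0<s<1$ these bands form a transverse family $f_s$, with $a\,\theta=s^{-1}a_j(x,\ell_{jn})\,d\ell_j$. By \eqref{e:zono},
$$K(f_{1-\eps})\subset(1-\eps)^{-1}D^{F'}+O(w)\D .$$
Apply Proposition~\ref{prop:move} on the interval $s\in[w^4,1-\eps]$. We may take $v_*=O(w)$ and $k_*=O(1)$. Since $a'=O(w)$ and $J=O(1/(sw))$, we may take $j_*=O(1/s)$. The family $f:=f_{w^4}$, whose bands have width $O(w^5)$, therefore satisfies
\begin{equation}\label{e:thin}
K(f)\preceq(1-\eps)^{-1}D^{F'}+O\big(w\log(1/w)\big)\D .
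\end{equation}

We choose the offsets at random, independently and uniformly. The cores have $O(w^{-2})$ crossing points. For each of them, the probability that a core with a third index $j$ passes within distance $w^4$ is $O(w^3)$. So for small $w$ we can choose the offsets such that this never happens. Then distinct crossing points are at least $w^4$ apart. Wherever two bands with nonzero weights overlap, there is a crossing point within distance $O(w^5)$, and no three such bands overlap.

\smallskip
\noindent\textbf{Step 3.} On each band choose a smooth function $\beta(x)$, with $|\beta(x)-x|=O(w^5)$ and $0\le\beta'\le2$, that is constant on an interval of length $Cw^5$ around each crossing point. Here $C$ is large enough for these intervals to cover the overlaps. Let $\zeta\ge0$ be a smooth function with compact support in $(-1,1)$, with $|\zeta'|\le1$ and $\zeta(0)=1-\eps$. On each band put
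$$\phi(x,y):=a(\beta(x))\,\zeta(y).$$
We have $a(\beta(x))-a(x)=O(w^6)$, $|\theta|=O(w^{-5})$ and $a'=O(w)$. Hence $d\phi$ is within $O(w)$ of the segment $[-a\theta,a\theta]$. On the overlaps, $d\phi$ is a multiple of $\theta$.

The critical values of each $\phi$ form a compact null set, by Sard's theorem. So for a sufficiently small $\mu>0$ we can choose, for each $\phi$, disjoint closed intervals of regular values, each of length $\mu$, that cover $[0,\max\phi]$ up to measure $w^2$. We also require $\mu\le w^2$. The preimages of these intervals are annuli. Parametrize each of them by a transverse coordinate $\tilde y\in[-1,1]$ with $d\phi=\frac\mu2\,d\tilde y$. Together they form a transverse family, whose cores are a curve system $\Gamma$, and
$$\mu K(\Gamma)\subset K(f)+O(w)\D .$$
Combining this with \eqref{e:thin} gives $\mu K(\Gamma)\preceq(1+3\eps)D^{F'}$ for small $w$. To absorb the term $O(w)\D$ here, we shrink the intervals as follows. We run Proposition~\ref{prop:move} with the extra room built in: its proof, started with $\eta(t_0)=e_0+\eps$ instead of $\eps$, gives
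$$K(f_{t_0})+e_0\D\preceq K(f_{t_1})+\Big(e+e_0\exp\!\int v_*k_*\,dt\Big)\D .$$
With $e_0=O(w)$, this shows that \eqref{e:thin} remains true with $K(f)+O(w)\D$ on the left.

\smallskip
\noindent\textbf{Step 4.} It remains to estimate crossing numbers. Suppose that a path crosses a band of $f$ in $U_j$ from one side to the other, and meets its core at a point $q$. Along the way, $\phi$ goes from $0$ to $\frac12(1-\eps)w\,a_j(q)+O(w^2)$ and back to $0$. So $\mu$ times the number of its intersections with the part of $\Gamma$ in this band is at least $(1-\eps)w\,a_j(q)-O(w^2)$.

Fix a small $r>0$, independent of $w$. Consider a path from a point $q$ to a point $q'=\exp_qv$ with $|v|=r$ that stays in the closed $r$-ball about $q$. If $a_j(q)>0$, this ball lies in $U_j$. The path then crosses at least $|\ell_j(q')-\ell_j(q)|/w-2$ of the strips around the lines $\ell_j=\ell_{jn}$, and $a_j\geq a_j(q)-O(r)$ on the ball. By \eqref{e:zono}, the band crossings contained in this path contribute at least
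$$(1-\eps)\sum_ja_j(q)\,|d\ell_j(v)|-O(r^2)-O(w)\ \ge\ (1-3\eps)\,d_{F'}(q,q')$$
to $\mu$ times the number of intersections. The last inequality holds when $r$ is small and $w$ is much smaller.

Now let $c$ be a loop in the class $\alpha$ avoiding the double points. Lift its $n$-th iterate to $\widetilde\Sigma$, and cut the lift at its successive exits from $r$-balls. We obtain
$$n\,\mu\,\#(c\cap\Gamma)\ge(1-3\eps)\,l^{F'}_{\alpha^n}-O(r).$$
Dividing by $n$ finishes the proof. \qed

\subsection{The smaller metric, proof of Proposition~\ref{prop:source}}\label{ss:source}
Write $d$ for the $F$-distance on $\widetilde\Sigma$. For a deck transformation $h\ne1$, write $l(h)$ for the marked length of its class, and put $l(1)=0$. In this proof $C$ denotes constants depending only on $F$, $\mu$ and the $\gamma_i$.

\smallskip
\noindent\textbf{Step 1.} For any $p,q\in\widetilde\Sigma$ there is a deck transformation $h$ with
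\begin{equation}\label{e:close}
d(q,hp)\le C,\qquad l(h)\ge d(p,q)-C .
\end{equation}
In genus one, any $h$ with $hp$ near $q$ works. Indeed, the function $x\mapsto d(x,hx)$ is Lipschitz and invariant under the deck group, and its minimum is $l(h)$.

In higher genus we use a standard device. Identify $\widetilde\Sigma$ equivariantly with the hyperbolic plane and fix a point $o$. Let $S$ consist of the identity and two deck transformations with no common fixed point at infinity. It is enough to show that for every $h$ there is $s\in S$ with $l(hs)\ge d(o,hso)-C$.

If not, there is a sequence $h_n$ with $l(h_ns)-d(o,h_nso)\to-\infty$ for every $s\in S$. We may assume that $h_no\to\xi^+$ and $h_n^{-1}o\to\xi^-$ at infinity. Choose $s\in S$ with $s^{-1}\xi^-\ne\xi^+$. The hyperbolic axes of $h_ns$ then converge to the line joining these two points, so they stay at bounded distance from $o$. By the Morse lemma \cite{Mo}, the same is true of the minimizing $F$-geodesics invariant under $h_ns$. Hence $d(o,h_nso)-l(h_ns)$ is bounded, a contradiction.

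\smallskip
\noindent\textbf{Step 2.} For an $F$-geodesic arc $c$, let $n(c)$ be the number of its transverse interior intersections with the $\gamma_i$, counted with multiplicity. We claim that
\begin{equation}\label{e:count}
\mu\,n(c)\ge\operatorname{len}_F(c)-C .
\end{equation}
The lifts of the $\hat\gamma_j$ form a locally finite periodic family of lines. For points $p,q$ off these lines, let $N(p,q)$ be the number of lines separating $p$ from $q$, where the lifts of $\hat\gamma_j$ are counted $m_j$ times. Then $N$ satisfies the triangle inequality, and is bounded on pairs at bounded distance.

The geodesic from $p$ to $hp$ meets exactly the lines separating its endpoints, once each. It projects to a loop in the class of $h$, so the hypothesis gives $\mu N(p,hp)\ge l(h)$. Now lift $c$, and move its endpoints slightly to points $p,q$ off the lines. Only boundedly many lines pass through the original endpoints, so $n(c)\ge N(p,q)-C$. With $h$ as in \eqref{e:close},
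$$\mu\,n(c)\ge\mu N(p,hp)-C\ge l(h)-C\ge d(p,q)-C .$$
Since the lift of $c$ is minimizing, \eqref{e:count} follows. We can therefore fix $T$ such that $\mu\,n(c)>\lambda T$ for all $F$-geodesic arcs $c$ of length $T$.

\smallskip
\noindent\textbf{Step 3.} Choose transverse families $f_n$ with cores $\Gamma_n$ and weight $\mu/2$. We take them so narrow that all their leaves converge in $C^2$ to the corresponding $\hat\gamma_j$. Write $B_n:=B_{f_n}$. We claim that the following holds for large $n$, provided $\delta$ and $\omega$ are small in terms of $n$: if $c$ is a geodesic arc of a metric $aF+bB_n$ with $a>0$ and $b\ge0$, and $\operatorname{len}_F(c)=T$, then
\begin{equation}\label{e:Blength}
\int_cB_n\ge\lambda T .
\end{equation}

Suppose not. Then there are violating arcs $c_n$ for infinitely many $n$, with $\delta$ and $\omega$ as small as we like. The weights are constant, so the terms $r_z$ of Lemma~\ref{lem:smooth} vanish. Hence the curvature of $c_n$ is a convex combination of $\kappa_F(\dot c_n)$ and of $\kappa_z(\dot c_n)$, where the latter occurs only if $\rho_z(\dot c_n)\ne0$. In that case $\dot c_n$ is close to a tangent vector of some $\hat\gamma_j$, and $\kappa_z$ is close to the curvature of $\hat\gamma_j$, which is given by $\kappa_F$. So the curvature of $c_n$ differs from $\kappa_F(\dot c_n)$ by an amount that tends to zero uniformly.

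A subsequence of $c_n$ thus converges in $C^1$ to an $F$-geodesic arc $c$ of length $T$. Near each transverse interior intersection of $c$ with $\hat\gamma_j$, the arc $c_n$ eventually crosses $m_j$ bands from side to side. By Lemma~\ref{lem:smooth}(a), each such crossing contributes at least $\mu$ to $\int_{c_n}B_n$. Therefore $\int_{c_n}B_n\ge\mu\,n(c)>\lambda T$ for large $n$, a contradiction.

\smallskip
\noindent\textbf{Step 4.} Fix $n$ large, and for $\eta>0$ consider the path of Finsler metrics
$$L_t:=(1-t)\lambda F+t\,(B_n+\eta F).$$
We have $\partial_tL_t\ge B_n-\lambda F$. Cut a geodesic arc $c$ of $L_t$ into pieces of $F$-length $T$ and one shorter remainder. By \eqref{e:Blength}, we get $\int_c\partial_tL_t\ge-\lambda T$. Lemma~\ref{lem:deform} now yields $\lambda D^F\preceq D^{B_n+\eta F}$. Letting $\delta,\omega,\eta\to0$ and using Lemma~\ref{lem:smooth}(a), we conclude that $\lambda D^F\preceq K(f_n)=\mu K(\Gamma_n)$. \qed

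\end{document}
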